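\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\title{Hermite--Pad\'e approximation, Betti maps and the degrees of Schlesinger transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of growth of the degrees, in every codimension, of the discrete Painlev\'e-type systems given by Schlesinger transformations. Suppose that the exponents are generic and that two residues have simple spectrum. On a phase space of dimension $2g$, the $k$th degree of the $n$th iterate is then of exact order $n^{2\min(k,2g-k)}$, and the estimate is uniform over the lattice of transformations. The upper bound comes from a determinantal formula for Hermite--Pad\'e approximants. For the lower bound we prove that the Betti map of the isospectral limit has maximal rank, by degenerating the spectral curve to an electrical network.
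\end{abstract}

\tableofcontents

\section*{Introduction}

Fix distinct points $u_1,\dots,u_N\in\C$ and, for each $i$, a partition $L=m_{i,1}+\dots+m_{i,r_i}$ with $r_i\ge2$. Consider the $L\times L$ Fuchsian systems
\begin{equation}\label{eq:fuchs}
\frac{dY}{dz}=A(z)Y,\qquad A(z)=\sum_{i=1}^N\frac{A_i}{z-u_i},\qquad \sum_{i=1}^NA_i=0,
\end{equation}
where $A_i$ is diagonalizable with distinct eigenvalues $\theta_{i,a}$ of multiplicities $m_{i,a}$. The exponents $\theta=(\theta_{i,a})$ lie in the vector space $\Theta$ defined by $\sum m_{i,a}\theta_{i,a}=0$. The irreducible tuples $(A_i)$, up to conjugation, form a smooth variety $\cM_\theta$ of dimension
\begin{equation}\label{eq:dim}
2g=(N-2)L^2-\sum_{i,a}m_{i,a}^2+2 .
\end{equation}
Each integer vector $\nu\in\Theta$ defines a \emph{Schlesinger transformation}
\[
T_\nu:\cM_\theta\dashrightarrow\cM_{\theta+\nu},
\]
which preserves the monodromy. Its iterates $T_{n\nu}$ form a non-autonomous difference system of order $2g$. For $g=1$ this is a difference Painlev\'e equation, and for larger $g$ it is a standard higher-order analogue; see \cite{DST,Kaw}.

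Embed $\cM_\theta$ in an affine space by the traces of all words of length at most $L^2$ in the $A_i$. For $0\le k\le 2g$, the \emph{$k$th degree} $\deg_k(T_\nu)$ is the number of points that satisfy $2g-k$ general affine equations and whose images satisfy $k$ general affine equations. The growth of $\deg_1$ under iteration defines the algebraic entropy \cite{BV}. In general, $\deg_k(T_{n\nu})$ counts the solutions of a boundary value problem with $2g-k$ conditions at time $0$ and $k$ conditions at time $n$.

We assume throughout that
\begin{equation}\label{eq:hyp}
g\ge1\quad\text{and the partitions at $u_1$ and $u_2$ are $(1,\dots,1)$.}
\end{equation}
This includes the systems whose residues all have simple spectrum, the Garnier systems, and the linear problems of Tsuda's systems $\mathcal H_{L,N}$ \cite{Tsu}. We call $\theta$ \emph{generic} if its coordinates in a rational basis of $\Theta$ are algebraically independent over $\mathbb Q(u_1,\dots,u_N)$. Put
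\[
\|\nu\|=\max_{i,a,b}|\nu_{i,a}-\nu_{i,b}| .
\]
If $\|\nu\|=0$, then $T_\nu$ only adds scalars to the residues.

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}. There is a constant $C\ge1$ such that
\[
C^{-1}\|\nu\|^{2\min(k,\,2g-k)}\le\deg_k(T_\nu)\le C\|\nu\|^{2\min(k,\,2g-k)}
\]
for every generic $\theta$, every integer vector $\nu\in\Theta$ with $\|\nu\|\ne0$, and every $0\le k\le2g$.
\end{thm}

In dimension two, quadratic growth follows from Sakai's theory of rational surfaces \cite{Sak,Tak}. The first degree has also been computed for particular four-dimensional systems by resolving their singularities \cite{CT}. For $g\ge2$ one has the further degrees $\deg_2,\dots,\deg_{2g-2}$, whose order is not determined by that of $\deg_1$. As far as we know, their growth has not been found for any of these systems. The closest result is due to Amerik and Cantat \cite[Theorem~A]{AC}: a parabolic automorphism of a compact hyperk\"ahler manifold of dimension $2g$ that preserves a Lagrangian fibration has growth $n^{2k}$ on $H^{k,k}$ for $k\le g$. Our maps are non-autonomous and our phase spaces are not compact, so their theorem does not apply. We use no resolution of singularities.

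In Sect.~\ref{sect:hp}, we express $T_\nu$ through a Hermite--Pad\'e problem and deduce the upper bound (Proposition~\ref{prop:upper}). In Sect.~\ref{sect:curve}, we construct spectral curves close to a nodal union of $L$ rational sheets. In Sect.~\ref{sect:betti}, we show that the Betti map of $\nu$ has maximal rank on this family (Proposition~\ref{prop:betti}). In Sect.~\ref{sect:lower}, we convert this into a lower bound for the degrees, first in the isospectral limit and then for $T_\nu$ itself.

\section{From Hermite--Pad\'e approximation to an upper bound}\label{sect:hp}

\subsection{Phase space}

We recall some standard facts. The traces chosen above generate the ring of invariants \cite{Pro,Raz}. We denote them collectively by $\varphi$. At an irreducible tuple, the sum map from the product of the conjugacy classes to $\mathfrak{sl}_L$ is a submersion, and ${\rm PGL}_L$ acts freely and properly. Hence the $\cM_\theta$ form a smooth family over the set of $\theta$ with $\theta_{i,a}\ne\theta_{i,b}$ $(a\ne b)$, and $\varphi$ embeds each of them as a locally closed subvariety.

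If $\theta$ is generic, every tuple with exponents $\theta$ is irreducible. Indeed, the traces on a proper invariant subspace would give a linear relation among the exponents that is not proportional to the defining one, because $m_{1,1}=1$. The variety $\cM_\theta$ is then irreducible \cite{CB}; we use this only to speak of birational maps.

\subsection{The approximation problem}

We insert a parameter $\hbar\in\C$ and consider $\hbar\,dY/dz=AY$. Suppose that
\begin{equation}\label{eq:nonres}
\theta_{i,a}-\theta_{i,b}\notin\hbar\Z\qquad(a\ne b).
\end{equation}
The value $\hbar=0$ is allowed. Fix $i$, put $\zeta=z-u_i$, and write $\zeta A=A_i+\sum_{k\ge1}B_k\zeta^k$. Let $\pi_a=\pi_{i,a}$ be the eigenprojectors of $A_i$. They are polynomials in $A_i$ of degree less than $L$.

\begin{lemma}\label{lem:block}
There are unique formal series $\Psi=I+\sum_{k\ge1}\Psi_k\zeta^k$ and $\Lambda=A_i+\sum_{k\ge1}\Lambda_k\zeta^k$ such that $\pi_a\Psi_k\pi_a=0$, $[\pi_a,\Lambda_k]=0$ and
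\[
\hbar\zeta\Psi'+\Psi\Lambda=\zeta A\Psi .
\]
For fixed $(\hbar,\theta)$, the coefficient $\Psi_k$ is a polynomial of degree at most $(2L-1)(2k-1)$ in the entries of the residues. Each $\Psi_k$ is holomorphic in $(\hbar,\theta,A)$ near any point with $\hbar=0$.
\end{lemma}

\begin{proof}
Put $X_k=B_k+\sum_{0<l<k}(B_l\Psi_{k-l}-\Psi_{k-l}\Lambda_l)$. The equation of order $k$ is $k\hbar\Psi_k-[A_i,\Psi_k]+\Lambda_k=X_k$, so that
\[
\Lambda_k=\sum_a\pi_aX_k\pi_a,\qquad
\Psi_k=\sum_{a\ne b}\frac{\pi_aX_k\pi_b}{k\hbar-\theta_{i,a}+\theta_{i,b}} .
\]
The $B_k$ are linear in the residues. The degree bound follows for $\Psi_k$ and $\Lambda_k$ together by induction.
\end{proof}

From now on we write $\Psi^{(i)}$ for this series at $u_i$. Let $\nu\in\Theta$ be a nonzero integer vector, and put
\[
h=\max|\nu_{i,a}|,\qquad H_i=\sum_a\nu_{i,a}\pi_{i,a},\qquad P(z)=\prod_i(z-u_i).
\]
We look for a matrix $R=I+Q(z)/P(z)^h$, with $Q$ polynomial of degree less than $Nh$, such that
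\begin{equation}\label{eq:hp}
R\,\Psi^{(i)}\pi_{i,a}=O\big((z-u_i)^{\nu_{i,a}}\big)\qquad\text{for all $i,a$.}
\end{equation}
This is a Hermite--Pad\'e problem at $N$ points. Choose constant $L\times m_{i,a}$ matrices $E_{i,a}$ such that $\pi_{i,a}E_{i,a}$ has rank $m_{i,a}$. Then \eqref{eq:hp} says that the first $h+\nu_{i,a}$ Taylor coefficients of $(P^hI+Q)\Psi^{(i)}\pi_{i,a}E_{i,a}$ vanish. For each row of $Q$ these are
\[
\sum_{i,a}m_{i,a}(h+\nu_{i,a})=LNh
\]
linear equations in $LNh$ unknowns. Let $\Delta$ be their determinant.

\begin{prop}\label{prop:R}
The problem \eqref{eq:hp} has a solution if and only if $\Delta\ne0$. In that case the series $U_i=R\Psi^{(i)}\zeta^{-H_i}$ are invertible power series in $\zeta=z-u_i$, and $\hat A=RAR^{-1}+\hbar R'R^{-1}$ has the form \eqref{eq:fuchs} with
\begin{equation}\label{eq:hat}
\hat A_i=U_i(u_i)\,(A_i+\hbar H_i)\,U_i(u_i)^{-1}.
\end{equation}
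\end{prop}

\begin{proof}
Let $R$ be a solution. Since $U_i$ has no pole, $\det R$ has order at least $\operatorname{tr}H_i$ at $u_i$. These orders add up to zero, $\det R$ has no other pole, and $\det R(\infty)=1$. So all the inequalities are equalities. Thus $U_i$ is invertible, and so is $R$ away from the $u_i$.

If $X=Q_0/P^h$ solves the homogeneous problem, then $XR^{-1}$ is holomorphic on $\PP^1$ and vanishes at $\infty$. Hence $X=0$, and $\Delta\ne0$. The converse is Cramer's rule.

Finally, $R=U_i\zeta^{H_i}(\Psi^{(i)})^{-1}$. The last factor transforms $A$ into $\Lambda/\zeta$, and the middle factor transforms this into $(\Lambda+\hbar H_i)/\zeta$. This gives a simple pole with residue \eqref{eq:hat}. Also $\hat A=O(z^{-2})$ at infinity.
\end{proof}

Let $\hbar=1$ and let $\theta$ be generic. The equation has a local solution $\Psi^{(i)}D\zeta^{A_i}$, where $D=I+O(\zeta)$ commutes with the $\pi_{i,a}$. So \eqref{eq:hp} says that multiplication by $R$ replaces $\zeta^{A_i}$ by $\zeta^{A_i+H_i}$, up to an invertible holomorphic factor on the left. This is the usual definition of $T_\nu$ \cite{JM}. In particular, multipliers compose, and $R^{-1}$ is the multiplier of $T_{-\nu}$ for $\hat A$.

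\begin{remark}
The multiplier of a Schlesinger transformation was characterized by linear equations in \cite{JM}. Mano and Tsuda \cite{MT} wrote a family of multipliers as Hermite--Pad\'e approximants with block-Toeplitz determinantal formulae, and obtained the inverse matrices from Mahler's duality \cite{Mah}. Proposition~\ref{prop:R} is a multipoint form of this construction. We need the size of the determinants and their regularity at $\hbar=0$.
\end{remark}

\subsection{Upper bound for the degrees}\label{subsect:upper}

Let $\Gamma_\nu\subset\cM_\theta\times\cM_{\theta+\nu}$ be the graph of $T_\nu$ over the open set where \eqref{eq:hp} is solvable. By definition, $\deg_k(T_\nu)=\#\,\Gamma_\nu\cap(V\times V')$ for general affine subspaces $V$ and $V'$ of codimensions $2g-k$ and $k$. For arbitrary $V$ and $V'$, the number of transversal intersection points is at most $\deg_k(T_\nu)$, since such points persist under perturbation.

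Any two generic $\theta$ are conjugate under an automorphism of $\C$ fixing the $u_i$. So the degrees do not depend on the generic $\theta$. Exchanging the two factors gives
\begin{equation}\label{eq:sym}
\deg_k(T_\nu)=\deg_{2g-k}(T_{-\nu}).
\end{equation}

Adding scalars to the residues changes $\varphi$ by an invertible affine map. Thus the degrees are unchanged if we replace $\nu_{i,a}$ by $\nu_{i,a}-c_i$, with integers $c_i$ of sum zero. Taking $c_i=\nu_{i,1}$ for $i\ge2$ and using $\nu\in\Theta$, we may and will assume that
\begin{equation}\label{eq:normal}
h\le N\|\nu\| .
\end{equation}

\begin{prop}\label{prop:upper}
We have $\deg_k(T_\nu)\le C\|\nu\|^{2\min(k,2g-k)}$, where $C$ depends only on $L$ and $N$.
\end{prop}

\begin{proof}
The linear system has size $LNh$. By Lemma~\ref{lem:block}, its entries are polynomials of degree $O(h)$ in the residues. Hence $\Delta$ and the coefficients of $\Delta Q$ have degree $O(h^2)$. The matrix $U_i(u_i)$ involves only these coefficients, the $\pi_{i,a}$, and the $\Psi^{(i)}_l$ with $l\le2h$. By \eqref{eq:hat},
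\[
\varphi(\hat A)=f(A)/f_0(A),
\]
where $f_0$ and the components of $f$ are polynomials of degree $O(h^2)$, and $f_0(A)\ne0$ whenever $\Delta(A)\ne0$.

Choose a representative tuple for each point of $\Gamma_\nu\cap(V\times V')$, and choose the $E_{i,a}$ so that they are admissible for all these tuples. In the space of $N$-tuples of matrices, consider the equations
\[
\sum_iA_i=0,\qquad\prod_a(A_i-\theta_{i,a})=0,\qquad\varphi(A)\in V,
\]
together with the $k$ equations obtained from $f/f_0\in V'$ by clearing the denominator. Near each representative, the solution set is its conjugacy orbit. So the closures of these orbits are distinct irreducible components of the solution set.

The number of components is at most the product of the degrees of the equations \cite[Example~8.3.1]{Ful}, which is $O(h^{2k})$. Now use \eqref{eq:normal} and \eqref{eq:sym}.
\end{proof}

\section{Spectral curves near a union of sheets}\label{sect:curve}

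In this section and the next, $\nu\in\Theta$ is a fixed \emph{real} vector with $\|\nu\|>0$.

\subsection{Arrangements and electrical networks}

An \emph{arrangement} assigns to each $i$ and each \emph{sheet} $s\in\{1,\dots,L\}$ a label $a(i,s)$, so that for fixed $i$ the label $a$ occurs $m_{i,a}$ times. Put
\[
n_{ss'}=\#\{i\ge3: a(i,s)\ne a(i,s')\},\qquad d_s=\sum_i\nu_{i,a(i,s)} .
\]
Then $\sum_s d_s=0$. Let $G$ be the graph on the sheets with $n_{ss'}$ edges between $s$ and $s'$, and let $E$ be its edge set. By \eqref{eq:dim} and \eqref{eq:hyp},
\begin{equation}\label{eq:E}
|E|=\frac12\sum_{i\ge3}\Big(L^2-\sum_am_{i,a}^2\Big)=g+L-1 .
\end{equation}

\begin{lemma}\label{lem:network}
There are an arrangement for which $G$ is connected, and pairwise distinct positive resistances $\ell_e$ $(e\in E)$, such that the electric current with sources $(d_s)$ is nonzero on every edge.
\end{lemma}

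\begin{proof}
We first find an arrangement with $(d_s)\ne0$ and $G$ two-connected; a connected graph on two vertices counts as two-connected. Apart from multiple edges, $G$ is complete multipartite with at least two classes. So it is two-connected unless $L\ge3$ and it is a star. The latter happens only if every partition with $i\ge3$ is $(1,L-1)$ and all their simple labels lie on one sheet.

Suppose that $\nu_{i,a}\ne\nu_{i,b}$. Exchanging a label $a$ with a label $b$ at $u_i$ changes $(d_s)$, so one of the two arrangements has $(d_s)\ne0$. This settles the case where no arrangement gives a star with $L\ge3$.

In the remaining case $L\ge3$, all partitions with $i\ge3$ are $(1,L-1)$, and $N\ge4$ because $g\ge1$. If $\nu_{i,a}$ depends on $a$ for $i=1$ or $i=2$, start from an arrangement that is not a star and make the exchange at that point; this does not affect $G$. Otherwise $\nu_{i,a}$ depends on $a$ for some $i\ge3$. Put the simple label of this point on sheet $1$, and the simple labels of the other points $u_j$ $(j\ge3)$ on sheet $2$. Then $G$ is not a star, and $d_1\ne d_3$.

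Now let $e$ be an edge with ends $s$ and $s'$. Since $G$ is two-connected, its vertices can be ordered from $s$ to $s'$ so that all initial and all final segments are connected (an $st$-numbering \cite{LEC}). As $(d_s)\ne0$, some proper initial segment $X$ has nonzero total source. Join spanning trees of $X$ and of its complement by $e$. Give conductance $1$ to the edges of the resulting tree and $0$ to all others. Then the potential difference across $e$ is nonzero.

This potential difference is a rational function of the conductances, regular at the point just described. It is therefore not identically zero, and general positive conductances work for all $e$ at once.
\end{proof}

Fix these data, and let $\mathcal T$ be the spanning tree of least total resistance. Number the edges outside $\mathcal T$ by $j=1,\dots,g$. Each of them closes a cycle in $\mathcal T$, and minimality gives
\begin{equation}\label{eq:mst}
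\ell_e<\ell_j\qquad\text{for every edge $e\in\mathcal T$ on the $j$th cycle.}
\end{equation}

\subsection{A nodal spectral curve}

We choose exponents with $\sum_i\theta_{i,a(i,s)}=0$ for every sheet $s$. Take distinct values $\theta_{i,a}$ for each $i\ge3$, let $c_s=\theta_{2,a(2,s)}$ be free, and solve for $\theta_{1,a(1,s)}$. Put
\[
p_s(z)=P(z)\sum_i\frac{\theta_{i,a(i,s)}}{z-u_i},\qquad \xi_{i,a}=P'(u_i)\theta_{i,a}.
\]
Then $\deg p_s\le N-2$. The graph $x=p_s(z)$ is a section of $\mathcal O_{\PP^1}(N-2)$ through the points $(u_i,\xi_{i,a(i,s)})$, and we call it the sheet $s$. We have
\[
p_s-p_{s'}=(u_2-u_1)\prod_{i\ge3}(z-u_i)\cdot\big(\rho_{ss'}(z)+c_s-c_{s'}\big).
\]
Here $\rho_{ss'}$ is a rational function on $\PP^1$, independent of the $c$'s. Its poles are simple, and they lie exactly at the $n_{ss'}$ points $u_i$ $(i\ge3)$ where the labels differ. For general $c_1,\dots,c_L$ it follows that:
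\begin{itemize}
\item[(i)] the exponents $\theta_{i,a}$ are distinct also for $i=1,2$;
\item[(ii)] sheets through the same point $(u_i,\xi_{i,a})$ have distinct tangents there;
\item[(iii)] apart from these points, the sheets $s$ and $s'$ meet in exactly $n_{ss'}$ points, transversally, and not over $\infty$ or any $u_i$; no third sheet passes through these points.
\end{itemize}
We call the points in (iii) \emph{nodes}, and identify them with the edges of $G$.

\subsection{Smoothing the nodes}

Let $W$ be the affine space of polynomials
\[
F=x^L+\sum_{l=1}^LF_l(z)x^{L-l},\qquad\deg F_l\le l(N-2),
\]
that have multiplicity at least $m_{i,a}$ at $(u_i,\xi_{i,a})$ for all $i\ge2$ and all $a$. It contains $F^0=\prod_s(x-p_s)$. Let $W_1$ be its vector space of directions, and put
\[
W_0=\{f\in W_1: f(u_1,x)\equiv0\}.
\]

\begin{lemma}\label{lem:linear}
Evaluation at all the nodes is an isomorphism $W_1\to\C^E$. Evaluation at the nodes outside $\mathcal T$ is an isomorphism $W_0\to\C^g$.
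\end{lemma}

\begin{proof}
Counting coefficients and conditions gives
\[
\dim W_1\ge\frac{(N-2)L(L+1)}2+L-\sum_{i\ge2}\sum_a\frac{m_{i,a}(m_{i,a}+1)}2=|E| .
\]
Let $f\in W_1$. For $i\ge2$, the polynomial $f(u_i,x)$ has degree less than $L$ and has $L$ zeros, so it vanishes. The coefficient of $x^{L-1}$ in $f$ then has $N-1$ zeros, and vanishes too. Hence $W_0$ has codimension at most $L-1$ in $W_1$, and $\dim W_0\ge g$ by \eqref{eq:E}. It remains to prove that both maps are injective.

The polynomial $f(z,p_s(z))$ has degree at most $L(N-2)$. It has at least $1+\sum_{i\ge3}m_{i,a(i,s)}$ zeros at $u_2,\dots,u_N$, counted with multiplicity. The sheet $s$ carries $\sum_{i\ge3}(L-m_{i,a(i,s)})$ nodes. These two numbers add up to $L(N-2)+1$. So if $f$ vanishes at all the nodes, it vanishes on all $L$ sheets. As its degree in $x$ is less than $L$, we get $f=0$.

If $f\in W_0$, there is an extra zero at $u_1$. So $f$ vanishes on a sheet as soon as it vanishes at all nodes of that sheet but one. Suppose that $f$ vanishes at the nodes outside $\mathcal T$. Removing the leaves of $\mathcal T$ one at a time, we find that it vanishes on every sheet.
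\end{proof}

Blow up the total space of $\mathcal O_{\PP^1}(N-2)$ at the points $(u_i,\xi_{i,a})$ with $i\ge2$. For $F\in W$ near $F^0$, let $C_F$ be the strict transform of $\{F=0\}$. These compact curves form a flat family. By (ii) and (iii), $C_{F^0}$ is a nodal curve with rational components and dual graph $G$.

By the Morse lemma with parameters, near the node $e$ there are coordinates in which $F=vw-t_e(F)$. The differential of the critical value $-t_e$ at $F^0$ is evaluation at the node. Lemma~\ref{lem:linear} therefore gives, near $F^0$:
\begin{itemize}
\item[(a)] the functions $(t_e)_{e\in E}$ are coordinates on $W$;
\item[(b)] the forms $dt_1,\dots,dt_g$ are a basis of the dual of $W_0$, and on $W_0$ every $dt_e$ is a combination of them with bounded coefficients.
\end{itemize}

If all $t_e\ne0$, the curve $C_F$ is smooth and connected, of genus $|E|-L+1=g$. The map $z:C_F\to\PP^1$ has degree $L$ and is unramified over the $u_i$. Its fibre over $u_i$ is a sum of reduced divisors $D_{i,a}$ of degree $m_{i,a}$, and $x=P'(u_i)\theta_{i,a}$ on $D_{i,a}$. For $i=1$ this equation defines the exponents $\theta_{1,a}$, which vary with $F$. All exponents are constant on the affine subspaces $F+W_0$.

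\section{From electrical networks to the Betti map}\label{sect:betti}

\subsection{Periods}

Orient the edges of $G$. Let $a_e$ be the vanishing cycle of the node $e$, oriented as a small positive loop on the sheet at the tail of $e$. For a differential $\alpha$, put
\[
\res_e\alpha=\frac1{2\pi\ii}\oint_{a_e}\alpha .
\]
Let $c_{je}\in\{0,\pm1\}$ be the coefficient of $e$ in the $j$th cycle of $G$, oriented so that $c_{jj}=1$. Put $c_e=(c_{je})_j\in\Z^g$. Lift these cycles to $b_1,\dots,b_g$ on $C_F$, avoiding the $D_{i,a}$, so that $(a_j,b_j)$ is a canonical homology basis.

Let $\omega_1,\dots,\omega_g$ be the holomorphic differentials with $\res_l\omega_j=\delta_{jl}$ for $1\le l\le g$. Let $\eta_\nu$ be the differential of the third kind with residue $\nu_{i,a}$ at each point of $D_{i,a}$ and with $\res_l\eta_\nu=0$ for $1\le l\le g$. By the residue theorem on each sheet, $\res_e\omega_j=c_{je}$. For the same reason, the numbers $p_e=\res_e\eta_\nu$ form the real flow supported on $\mathcal T$ with sources $(-d_s)$.

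Put $\Omega_{jl}=\oint_{b_j}\omega_l$ and $Z_{\nu,j}=\oint_{b_j}\eta_\nu$. Then
\begin{equation}\label{eq:periods}
\Omega=\sum_ec_e\,{}^{\rm T}c_e\log t_e+(\text{holomorphic}),\qquad
Z_\nu=\sum_ep_ec_e\log t_e+(\text{holomorphic}),
\end{equation}
where the remainders are holomorphic in $(t_e)$ at the origin; see the Appendix. The matrix $\Omega$ is symmetric and $\re\Omega$ is negative definite. The Jacobian of $C_F$ is
\[
\C^g/(2\pi\ii\,\Z^g+\Omega\Z^g).
\]
The vector $Z_\nu$ is linear in $\nu$. For integer $\nu$, the reciprocity law shows that it represents the class of $D_\nu=\sum\nu_{i,a}D_{i,a}$.

\subsection{Maximal rank}

The \emph{Betti coordinates} of $Z_\nu$ are the real vectors $y'_\nu$ and $y''_\nu$ defined by
\[
Z_\nu=2\pi\ii\,y'_\nu+\Omega y''_\nu .
\]
Their variation is measured by the $\C^g$-valued $(1,0)$-form
\[
\vartheta_\nu=dZ_\nu-(d\Omega)\,y''_\nu=2\pi\ii\,dy'_\nu+\Omega\,dy''_\nu ,
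\]
which is again linear in $\nu$.

\begin{prop}\label{prop:betti}
There is $F^*\in W$, arbitrarily close to $F^0$ and with all $t_e\ne0$, at which $\vartheta_\nu:W_0\to\C^g$ is an isomorphism.
\end{prop}

\begin{proof}
Take $t_e=\delta^{\ell_e}$, which is possible by (a), and let $\delta\to+0$. By \eqref{eq:periods}, the vector $y''_\nu=(\re\Omega)^{-1}\re Z_\nu$ converges to
\[
y^0=\Big(\sum_e\ell_ec_e\,{}^{\rm T}c_e\Big)^{-1}\sum_e\ell_ep_ec_e .
\]
Put $I_e=p_e-{}^{\rm T}c_e\,y^0$. This flow has the same sources as $(p_e)$, and it satisfies $\sum_ec_{je}\ell_eI_e=0$ for every $j$. These are Kirchhoff's two laws. So $(-I_e)$ is the current of Lemma~\ref{lem:network}, and every $I_e$ is nonzero.

By \eqref{eq:periods}, the $j$th component of $\vartheta_\nu$ satisfies
\[
t_j\,\vartheta_{\nu,j}=\sum_ec_{je}\big(p_e-{}^{\rm T}c_e\,y''_\nu\big)\frac{t_j}{t_e}\,dt_e+t_j\cdot(\text{bounded form}).
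\]
If $c_{je}\ne0$ and $e\ne j$, then $t_j/t_e\to0$ by \eqref{eq:mst}. In view of (b), the matrix of the forms $t_j\vartheta_{\nu,j}|_{W_0}$ in the basis $dt_1,\dots,dt_g$ converges to $\operatorname{diag}(I_1,\dots,I_g)$. It is therefore invertible for small $\delta$.
\end{proof}

\begin{remark}
General criteria for a Betti map to have maximal rank are given in \cite{ACZ,Gao}. They concern sections of abelian schemes, which here means integer $\nu$. The direct argument above also treats real $\nu$, and this is what makes Theorem~\ref{thm:main} uniform in $\nu$.
\end{remark}

\section{Application to the growth of degrees}\label{sect:lower}

\subsection{Preliminaries}

Let $\Sigma$ be the compact set of real $\nu\in\Theta$ with $\|\nu\|=1$ and $\max|\nu_{i,a}|\le N$. Fix $\nu^0\in\Sigma$ and apply Proposition~\ref{prop:betti} to it. We obtain a point $F^*$, with exponents $\theta^*$. Let $B$ be a small ball around $F^*$ in $F^*+W_0$, and let $\omega_B$ be a Euclidean K\"ahler form on it.

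Let $\cJ\to B$ be the family of Picard varieties of degree $g+L-1$ of the curves $C_F$. Using a multiple of a point over $u_1$, we identify it with the family of Jacobians. Let $\cJ^\circ$ be the open set of line bundles $\cL$ with $H^0(\cL\otimes z^*\mathcal O(-1))=0$. In each fibre it is the complement of a theta divisor.

We use the spectral correspondence \cite{BNR}. For $\cL\in\cJ^\circ$ the bundle $z_*\cL$ is trivial. Multiplication by $x$ is thus a polynomial matrix $M(z)$ of degree at most $N-2$, with characteristic polynomial $F$. The matrix $A=M/P$ has the form \eqref{eq:fuchs}. Its residues are diagonalizable with exponents $\theta^*$, since the fibres over the $u_i$ are reduced. The tuple is irreducible, since $F$ is irreducible. We obtain a holomorphic map
\[
\iota:\cJ^\circ\to\cM_{\theta^*}.
\]
The matrix $M$ determines $F$. It also determines the action of the function field of $C_F$ on $z_*\cL$, and hence $\cL$. So $\iota$ is injective. Both manifolds have dimension $2g$, so $\iota$ is biholomorphic onto an open set.

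For integer $\nu$, let $\tau_\nu$ be the translation $\cL\mapsto\cL(D_\nu)$ of $\cJ$.

\begin{lemma}\label{lem:hecke}
Let $\hbar=0$, and suppose that $\cL$ and $\tau_\nu\cL$ lie in $\cJ^\circ$. Then \eqref{eq:hp} is solvable for $A=\iota(\cL)$, and $\hat A=\iota(\tau_\nu\cL)$.
\end{lemma}

\begin{proof}
The formal completion of $z_*\cL$ at $u_i$ splits into summands indexed by the $D_{i,a}$. This is the splitting given by the coprime factors of the characteristic polynomial of $\zeta A$. Since $\zeta A\Psi^{(i)}=\Psi^{(i)}\Lambda$, the summands are the images of the $\Psi^{(i)}\pi_{i,a}$. Hence the completion of $z_*\cL(D_\nu)$ is generated by the columns of $\Psi^{(i)}\zeta^{-H_i}$.

Choose the global basis of the trivial bundle $z_*\cL(D_\nu)$ that agrees at $\infty$ with the basis of $z_*\cL$. Let $R^{-1}$ be the matrix whose columns are this basis. Then $R$ solves \eqref{eq:hp}, and $x/P$ acts in the new basis by $RAR^{-1}$.
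\end{proof}

\subsection{Calculation in the isospectral limit}

Let $\omega$ be the Fubini--Study form on the affine space of the traces, normalized so that a projective line has area one. Put $\sigma=(\varphi\circ\iota)^*\omega$. This is a K\"ahler form on $\cJ^\circ$.

\begin{prop}\label{prop:volume}
There are $c>0$ and a neighbourhood $\Sigma_0$ of $\nu^0$ in $\Sigma$ with the following property. If $\nu$ is an integer vector with $\nu/\|\nu\|\in\Sigma_0$, and $0\le k\le g$, then
\[
\int_{\cJ^\circ\cap\tau_\nu^{-1}\cJ^\circ}\sigma^{2g-k}\wedge\tau_\nu^*\sigma^k\ \ge\ c\,\|\nu\|^{2k}.
\]
\end{prop}

\begin{proof}
Write the fibre coordinate as $Z=2\pi\ii\,y'+\Omega y''$. This identifies $\cJ$ with $B\times\mathbb T$, where $\mathbb T=\R^{2g}/\Z^{2g}$. In these coordinates $\tau_\nu$ adds $(y'_\nu,y''_\nu)$. With $\vartheta=dZ-(d\Omega)y''$, the symmetry of $\Omega$ gives
\[
\omega_0:=\sum_jdy'_j\wedge dy''_j=\frac{\ii}{4\pi}\,{}^{\rm T}\vartheta\wedge(-\re\Omega)^{-1}\bar\vartheta .
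\]
So $\omega_0$ is a semipositive $(1,1)$-form, positive on the fibres; it is the Betti form of \cite{Mok}. Put
\[
\gamma_\nu=\frac{\ii}{4\pi}\,{}^{\rm T}\vartheta_\nu\wedge(-\re\Omega)^{-1}\bar\vartheta_\nu=\sum_jdy'_{\nu,j}\wedge dy''_{\nu,j}.
\]
This form on $B$ is quadratic in $\nu$, and $\gamma_{\nu^0}$ is positive definite at $F^*$. By continuity, there are a closed ball $B'\subset B$ around $F^*$, a neighbourhood $\Sigma_0$ and $c_1>0$ such that
\begin{equation}\label{eq:twist}
\gamma_\nu\ge c_1\|\nu\|^2\omega_B\quad\text{on $B'$, whenever $\nu/\|\nu\|\in\Sigma_0$.}
\end{equation}

Choose a compact set $K_0\subset\mathbb T$ of measure at least $2/3$ that avoids the theta divisor over $F^*$. After shrinking $B'$, the set $K=B'\times K_0$ lies in $\cJ^\circ$. On $K$ we have $\sigma\ge c_2(\omega_0+\omega_B)$ for some $c_2>0$. Whatever $\nu$ is, each fibre of $K\cap\tau_\nu^{-1}K$ over $B'$ has measure at least $1/3$. On this set,
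\[
\sigma^{2g-k}\wedge\tau_\nu^*\sigma^k
\ \ge\ c_2^{2g}\,\omega_0^g\wedge\omega_B^{g-k}\wedge\tau_\nu^*\omega_0^k
\ =\ c_2^{2g}\,\omega_0^g\wedge\omega_B^{g-k}\wedge\gamma_\nu^k .
\]
The inequality holds because all the factors are semipositive $(1,1)$-forms. The equality holds because $\omega_0^g$ already contains every $dy'_j$ and $dy''_j$. Integrating along the fibres and using \eqref{eq:twist} gives the claim.
\end{proof}

\begin{remark}
The link between the rank of a Betti map and the volume of the graphs of iterated translations is also central in \cite{AC}. There the growth is obtained from the cohomology of a compact manifold, and the maximal rank is deduced from it. Here the implication is used in the opposite direction.
\end{remark}

\subsection{Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, by \eqref{eq:sym} it suffices to treat $k\le g$. By \eqref{eq:normal} we may assume that $\nu/\|\nu\|\in\Sigma$. Finitely many of the neighbourhoods $\Sigma_0$ cover $\Sigma$, so we may assume that $\nu/\|\nu\|$ lies in one of them. From now on $\nu$ is fixed.

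By Crofton's formula, the integral in Proposition~\ref{prop:volume} is the average, over pairs $(V,V')$ of codimensions $2g-k$ and $k$, of the number of $\cL$ with
\[
\varphi(\iota\cL)\in V,\qquad\varphi(\iota\tau_\nu\cL)\in V' .
\]
By Sard's theorem, all solutions are nondegenerate for almost every pair. Hence some pair has at least $c\|\nu\|^{2k}$ nondegenerate solutions; we keep a finite set of that many.

By Lemma~\ref{lem:hecke}, they are nondegenerate solutions of
\begin{equation}\label{eq:bvp}
A\in\cM_\theta,\qquad\varphi(A)\in V,\qquad\varphi(\hat A)\in V'
\end{equation}
for $(\hbar,\theta)=(0,\theta^*)$. At each of them $\Delta\ne0$, by Proposition~\ref{prop:R}. Formula \eqref{eq:hat} involves only finitely many of the $\Psi^{(i)}_l$. So, by Lemma~\ref{lem:block}, it is holomorphic in $(\hbar,\theta,A)$ near these points. The $\cM_\theta$ form a smooth family. By the implicit function theorem, \eqref{eq:bvp} has at least $c\|\nu\|^{2k}$ nondegenerate solutions for all $(\hbar,\theta)$ close to $(0,\theta^*)$.

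Choose such a pair with $\hbar\ne0$ and $\theta/\hbar$ generic. The substitution $A\mapsto A/\hbar$ turns $A\mapsto\hat A$ into $T_\nu$ on $\cM_{\theta/\hbar}$. It multiplies each trace by a power of $\hbar$, so it takes affine subspaces to affine subspaces. We have thus found at least $c\|\nu\|^{2k}$ transversal points of $\Gamma_\nu$ in a product of affine subspaces of codimensions $2g-k$ and $k$. By Sect.~\ref{subsect:upper}, $\deg_k(T_\nu)\ge c\|\nu\|^{2k}$ for every generic choice of exponents.

The size of the neighbourhood of $(0,\theta^*)$ depends on $\nu$, but $c$ does not.
\end{proof}

Since the $n$th iterate of $T_\nu$ is $T_{n\nu}$, we obtain the following.

\begin{cor}
Assume \eqref{eq:hyp}, let $\theta$ be generic, and let $\|\nu\|\ne0$. Then the degrees $\deg_0,\dots,\deg_{2g}$ of the $n$th iterate of $T_\nu$ have exact orders
\[
1,\ n^2,\ n^4,\ \dots,\ n^{2g},\ \dots,\ n^4,\ n^2,\ 1 .
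\]
In particular, all dynamical degrees equal one. The boundary value problem with $g$ general conditions at each end has, up to bounded factors, $n^{2g}$ solutions.
\end{cor}

\begin{remark}
The two simple spectra in \eqref{eq:hyp} are used to construct the nodal curve and its smoothings. We do not prove the lower bound for other spectral types, nor for special exponents.
\end{remark}

\appendix
\section{Verification of (\ref{eq:periods})}

The computation is classical; cf.\ \cite[Chapter~III]{Fay}. The direct image of the relative dualizing sheaf is locally free over $W$ near $F^0$. The same holds when simple poles along the $D_{i,a}$ are allowed. On $C_{F^0}$, a section is uniquely determined by its residues at the $D_{i,a}$ and at the nodes outside $\mathcal T$. Hence $\omega_j$ and $\eta_\nu$ extend holomorphically, as sections of these sheaves, to a full neighbourhood of $F^0$.

Let $\alpha$ be one of them. Consider the neck $vw=t$, where $t=t_e$, $|v|,|w|\le\varepsilon$, and $v$ is the coordinate on the sheet at the tail of $e$. There
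\[
\alpha=\sum_{p,q\ge0}f_{pq}\,v^pw^q\,\frac{dv}{v},
\]
with $f_{pq}$ holomorphic in the other coordinates $t_{e'}$. Thus $\res_e\alpha=\sum_pf_{pp}t^p$, and the integral across the neck is
\[
\int_{v=\varepsilon}^{v=t/\varepsilon}\alpha
=(\res_e\alpha)\log\frac t{\varepsilon^2}+\sum_{p\ne q}\frac{f_{pq}}{p-q}\big(t^p\varepsilon^{q-p}-t^q\varepsilon^{p-q}\big).
\]
The last sum is holomorphic for $|t|<\varepsilon^2$. The parts of $b_j$ outside the necks lie where the family is smooth, and so contribute holomorphic functions. Therefore
\[
\oint_{b_j}\alpha=\sum_ec_{je}(\res_e\alpha)\log t_e+(\text{holomorphic}).
\]
Substituting $\res_e\omega_l=c_{le}$ and $\res_e\eta_\nu=p_e$ gives \eqref{eq:periods}.

\begin{thebibliography}{99}
\small
\bibitem{AC} E. Amerik and S. Cantat, Parabolic automorphisms of hyperk\"ahler manifolds: orbits and Betti maps, arXiv:2502.01149.
\bibitem{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, The Betti map associated to a section of an abelian scheme, Invent. Math. 222 (2020).
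\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, Spectral curves and the generalised theta divisor, J. Reine Angew. Math. 398 (1989).
\bibitem{BV} M. P. Bellon and C.-M. Viallet, Algebraic entropy, Comm. Math. Phys. 204 (1999).
\bibitem{CT} A. S. Carstea and T. Takenawa, Space of initial conditions and geometry of two 4-dimensional discrete Painlev\'e equations, J. Phys. A 52 (2019).
\bibitem{CB} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001); On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, Duke Math. J. 118 (2003).
\bibitem{DST} A. Dzhamay, H. Sakai and T. Takenawa, Discrete Schlesinger transformations, their Hamiltonian formulation, and difference Painlev\'e equations, arXiv:1302.2972.
\bibitem{Fay} J. D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.
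\bibitem{Ful} W. Fulton, Intersection Theory, 2nd ed., Springer, 1998.
\bibitem{Gao} Z. Gao, Generic rank of Betti map and unlikely intersections, Compositio Math. 156 (2020).
\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981).
\bibitem{Kaw} H. Kawakami, Four-dimensional Painlev\'e-type difference equations, arXiv:1802.00116.
\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, An algorithm for planarity testing of graphs, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967.
\bibitem{Mah} K. Mahler, Perfect systems, Compositio Math. 19 (1968).
\bibitem{MT} T. Mano and T. Tsuda, Hermite--Pad\'e approximation, isomonodromic deformation and hypergeometric integral, Math. Z. 285 (2017).
\bibitem{Mok} N. Mok, Aspects of K\"ahler geometry on arithmetic varieties, Proc. Sympos. Pure Math. 52, Part 2 (1991).
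\bibitem{Pro} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976).
\bibitem{Raz} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, Math. USSR-Izv. 8 (1974).
\bibitem{Sak} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001).
\bibitem{Tak} T. Takenawa, Algebraic entropy and the space of initial values for discrete dynamical systems, J. Phys. A 34 (2001).
\bibitem{Tsu} T. Tsuda, UC hierarchy and monodromy preserving deformation, J. Reine Angew. Math. 690 (2014).
\end{thebibliography}

\end{document}
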